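\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill\rule{2mm}{3mm}\medskip}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\osc}{\operatorname{osc}}

\title{Lov\'asz-Schrijver gaps, distributed blame and a sharp threshold\\ for Maximum Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum matching is a standard benchmark for lift-and-project methods. Mathieu and Sinclair proved that $k$ levels of the Sherali-Adams hierarchy reduce the integrality gap of its natural relaxation to $1+(1+o(1))/k$. For the linear Lov\'asz-Schrijver hierarchy, the published bounds leave the gap anywhere between $1+\Omega(1/k)$ and $1+O(1/\sqrt{k})$.

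We determine this gap, including the leading constant: it equals $1+(1+o(1))/\sqrt{8k}$. This improves both the lower and the upper bound. The result follows from a sharp threshold. On the complete graph with $2n+1$ vertices, the value of the relaxation is $n+\frac12-o(1)$ after $(1-\epsilon)n^2/2$ rounds and $n+o(1)$ after $(1+\epsilon)n^2/2$ rounds. The lower bound loosely resembles the blame technique that Kolliopoulos and Moysoglou introduced for capacitated facility location.
\end{abstract}

\section{Introduction}

In the \emph{maximum matching} problem the input is a simple graph with nonnegative edge weights, and the goal is a heaviest set of pairwise disjoint edges. The natural linear relaxation has a nonnegative variable for each edge and allows a total of at most $1$ at each vertex. Its integrality gap is $3/2$. Edmonds \cite{E} showed that adding the odd-set inequalities makes it exact. The basic obstruction is the odd clique $K_{2n+1}$, where the relaxation has value $n+\frac12$ and a matching has at most $n$ edges.

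Lift-and-project procedures strengthen a relaxation round by round, without any knowledge of the underlying problem. The two classical linear hierarchies are those of Lov\'asz and Schrijver (LS) \cite{LS} and of Sherali and Adams (SA) \cite{SA}. Level $k$ of SA is at least as strong as $k$ rounds of LS \cite{L}. One measure of their performance is the \emph{rank}, the number of rounds after which a given inequality holds exactly. For approximation the relevant measure is the integrality gap that remains after $k$ rounds, whose systematic study began with Arora et al.\ \cite{ABLT}. A large rank does not by itself give a large gap, since the surviving violation may be tiny.

Matching has been a test case for these procedures from the start. Stephen and Tun\c{c}el \cite{ST} showed that the semidefinite version of LS needs exactly $n$ rounds on $K_{2n+1}$. Goemans and Tun\c{c}el \cite{GT} showed that $n^2$ rounds of the linear version suffice. For other operators see \cite{ABN,AT}. Mathieu and Sinclair \cite{MS} gave a complete analysis for SA. The gap at level $k$ is $1+(1+o(1))/k$, and the value on $K_{2n+1}$ drops from almost $n+\frac12$ to almost $n$ when $k$ is close to $2n$. Write $\gap(k)$ for the worst-case gap after $k$ rounds of LS. The results of \cite{MS} and \cite{GT} give
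\[
1+\frac{1-o(1)}{k}\;\le\;\gap(k)\;\le\;1+\frac{1+o(1)}{2\sqrt{k}} .
\]
We know of no better published bounds. In particular, they leave open whether LS approximates matching at the same rate as SA.

\vspace*{0.3cm}
\noindent{\bf Our results.}
We show that neither of the two bounds is tight, and that (Theorem~\ref{thm:gap})
\[
\gap(k)=1+\frac{1+o(1)}{\sqrt{8k}} .
\]
Thus a gap of $1+\epsilon$ takes about $1/(8\epsilon^2)$ rounds of LS, against about $1/\epsilon$ levels of SA.

The first and main step is a lower bound (Theorem~\ref{thm:lower}). For every fixed $\epsilon>0$, a solution of value $n+\frac12-o(1)$ on $K_{2n+1}$ survives $(1-\epsilon)n^2/2$ rounds. The second step is an upper bound (Theorem~\ref{thm:upper}). After $(1+\epsilon)n^2/2$ rounds, about half the number used in \cite{GT}, the value exceeds $n$ by an exponentially small amount.

We borrow some terminology from a loosely analogous argument of Kolliopoulos and Moysoglou \cite{KM} on capacitated facility location, which builds on the local-to-global method of \cite{ABLT,FK}. Their bad solution fails to be a convex combination of integer solutions because a certain total mass is below $1$. For each lifted constraint, a facility that the multiplier does not mention \emph{takes the blame} and supplies the missing mass. A \emph{transfusion} of probability then makes the local distributions consistent.

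For matching, the missing mass is the probability that some vertex is uncovered. However, $\Theta(n^2)$ rounds can inspect every vertex, so no single vertex can take the blame. We spread it over all the vertices that are not yet matched. It starts out negligible, and a transfusion makes it grow along any sequence of conditionings that deviates from its expected behavior. Such a sequence soon reaches a true convex combination of matchings (Lemma~\ref{lem:blame}). It then remains to survive the typical sequences, which we do in Section~\ref{sec:lower}.

We also use several standard tools: the view of LS as a game of queries \cite{BGHMP,ABLT}, the exponential martingale behind Chernoff bounds, and the counting argument from Ore's theorem \cite{O}. Three technical proofs are deferred to the Appendix.

\section{Preliminaries}

All graphs are simple. In a graph $G=(V,E)$, we write $\Gamma(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $E(T)$ for the set of edges inside $T\subseteq V$. For a vector $x$ and a set $A$ of coordinates, $x(A)=\sum_{i\in A}x_i$. The natural relaxation is
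\[
\LS^0(G)=\Big\{x\in\mathbb{R}^E_{\ge0}\;\Big|\;\sum_{e\ni v}x_e\le1\;\;\forall v\in V\Big\}.
\]
By Edmonds' theorem \cite{E}, a point of $\LS^0(G)$ is a convex combination of matchings if and only if $x(E(T))\le(|T|-1)/2$ for every odd set $T$.

For $k\ge1$, a point $x$ belongs to $\LS^k(G)$ if there is a symmetric matrix $Y$, indexed by $\{0\}\cup E$, with the following two properties. Its column $Y_0$ and its diagonal both equal $(1,x)$. For every edge $e$, the vectors $Y_e$ and $Y_0-Y_e$ lie in the cone $\{(\lambda,\lambda y)\mid\lambda\ge0,\ y\in\LS^{k-1}(G)\}$. In particular,
\begin{equation}\label{eq:split}
x=x_e\,x^1+(1-x_e)\,x^0,\qquad x^0,x^1\in\LS^{k-1}(G),\quad x^1_e=1,\quad x^0_e=0,
\end{equation}
where a term with coefficient $0$ is omitted. We use two standard facts, which follow by induction on $k$, setting rows and columns of $Y$ to zero.

\begin{itemize}
\item[(F1)] $\LS^k(G)$ is convex and contains all matchings. If it contains $x$ and $0\le y\le x$, then it contains $y$.
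\item[(F2)] If $G'$ is a subgraph of $G$, then $\LS^k(G')$ consists of the points of $\LS^k(G)$ that vanish outside $G'$.
\end{itemize}

We define $\gap(k)$ as the supremum, over all graphs and nonzero nonnegative weight vectors, of the optimum over $\LS^k(G)$ divided by the weight of a heaviest matching.

The norm $\|\cdot\|$ is the maximum norm for vectors and the maximum absolute row sum for matrices. In Sections~\ref{sec:blame} and~\ref{sec:lower} we fix $\epsilon\in(0,1)$, let $N=2n+1$ be large, and let $k\le(1-\epsilon)n^2/2$. Constants may depend on $\epsilon$. All asymptotic estimates are uniform over the states and histories considered.

\section{Distributing the blame}\label{sec:blame}

The instance is $K_N$ with unit weights. The bad solution will lie slightly below the uniform vector $1/(N-1)$. We first explain how to condition a fractional perfect matching, and then add the blame.

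A \emph{state} consists of a matching $M$ of $K_N$, a graph $G=(V,E)$ on the vertices not covered by $M$, and a positive vector $f\in\mathbb{R}^E$ with $\sum_{e\ni v}f_e=1$ for all $v\in V$. Let $X$ be the symmetric stochastic matrix with $X_{uv}=f_{uv}$ on edges and $0$ elsewhere. The constant $C$ in the next definition will be chosen in Section~\ref{sec:lower}.

\begin{definition}
A state is \emph{regular} if $1/(2N)\le f_e\le C/N$ for all $e\in E$, and $I+X$ is invertible with $\|(I+X)^{-1}\|\le C$.
\end{definition}

Put $H=(I+X)^{-1}X=I-(I+X)^{-1}$. This matrix is symmetric, and in a regular state its entries are $O(1/N)$. For edges $e,g$ let $H_{eg}=\sum_{u\in e,\,w\in g}H_{uw}$. The following lemma, proved in the Appendix, provides second moments for $f$.

\begin{lemma}\label{lem:matrix}
For every regular state there is a symmetric matrix $F$, indexed by $E$, such that
\begin{itemize}
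\item[1.] $F_{ee}=f_e$, and $F_{eg}=0$ if $e\ne g$ share a vertex;
\item[2.] $\sum_{g\ni w}F_{eg}=f_e$ for all $e\in E$ and $w\in V$;
\item[3.] $F_{eg}=f_ef_g\big(1+H_{eg}+O(N^{-2})\big)$ if $e,g$ are disjoint.
\end{itemize}
\end{lemma}

From a regular state we allow two kinds of \emph{moves}. Primes refer to the state after the move.

\begin{itemize}
\item \emph{Query of an edge $e$.} With probability $f_e$ the answer is \emph{yes}: the edge joins $M$, its ends leave $G$, and $f'_g=F_{eg}/f_e$. Otherwise the answer is \emph{no}: the edge is deleted, and $f'_g=(f_g-F_{eg})/(1-f_e)$.
\item \emph{Discharge of a vertex $v$.} One edge $e\ni v$ is selected, with probability $f_e$, and is treated as if it had been answered yes.
\end{itemize}

By Lemma~\ref{lem:matrix}, every outcome is a state, and $f'_g=(1+O(1/N))f_g$ on the surviving edges. A query will cost one round of LS. A discharge will be a plain convex combination and will cost nothing.

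For a given move, let $\chi_u$ indicate that $u$ leaves $G$, and let $p_u$ be the probability of this event. In a query of $e$, we have $p_u=f_e$ for $u\in e$ and $p_u=0$ otherwise. In a discharge of $v$, we have $p_v=1$ and $p_u=X_{uv}$ for $u\ne v$.

A \emph{history} is a sequence of moves and outcomes starting from $M=\emptyset$, $G=K_N$ and $f\equiv1/(N-1)$. A \emph{strategy} decides, after each history, either to discharge a specified vertex or to accept a query. In the second case it has no control over which edge is queried. Note that every history has fewer than $N$ moves that enlarge $M$ and fewer than $N^2$ negative answers.

\begin{definition}\label{def:test}
Let $L\ge1$ be a constant. A \emph{test} assigns to each history a switch $\sigma\in\{0,1\}$ and numbers $\xi_u\in[-L,L]$, $u\in V$. It also assigns to each move and outcome a \emph{drift} $\rho\ge0$. We require that
\begin{itemize}
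\item[1.] $\xi'_u\le\xi_u+\rho$ for every surviving vertex $u$, except that the ends of an edge answered no may gain a further $L/N$;
\item[2.] the drifts along any history sum to at most $L$.
\end{itemize}
The \emph{score} of the test is the sum, over the moves made, of $\sigma\sum_u(\chi_u-p_u)\xi_u$, where $\sigma$ and $\xi$ are taken before the move.
\end{definition}

Note that $\xi_u$ may decrease arbitrarily. Fix a strategy and a family of tests. A history is \emph{typical} if, for it and for all its prefixes, every score has absolute value at most $N^{2/3}$. We extend a history only if it is typical, ends in a regular state and contains fewer than $k$ queries. Definition~\ref{def:test} needs to hold only for the histories generated in this way. The strategy is \emph{safe} if every typical history ends in a regular state.

\begin{lemma}\label{lem:blame}
If some strategy is safe for a family of $O(N^2)$ tests, then $\LS^k(K_N)$ contains a point of value $n+\frac12-O(N^{-2})$.
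\end{lemma}

\begin{proof}
For each test we open four \emph{accounts} $j$, one for each combination of the following two choices. The sign $\sigma_j$ is either $\sigma$ or $-\sigma$. The coefficients are either $\beta_{j,u}=1$ or $\beta_{j,u}=1+\xi_u/(8L)$. The account inherits the drift $\rho_j$ of its test. For an edge $g$ let $\beta_{j,g}=\sum_{u\in g}\beta_{j,u}$, so that $1\le\beta_{j,g}\le3$. For a move put
\[
\Delta_j=\sum_u(\chi_u-p_u)\beta_{j,u}.
\]
This has mean zero over the outcomes. It is always $O(1)$, and it is $O(1/N)$ for a negative answer.

Let $\tau=N^{-1/2}$. Each account has a balance $\theta_j$, which starts at $N^{-4}$ and is updated by
\[
\theta'_j=\theta_j\,(1+\tau\sigma_j\Delta_j)\exp(-\rho_j-D\iota).
\]
Here $\iota=N^{-2}$ for a negative answer, $\iota=N^{-1}$ otherwise, and $D$ is a large constant. The \emph{blame} on an edge $g\in E$ is
\[
b_g=\frac1N\sum_j\theta_j\beta_{j,g}.
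\]
With each history we associate the point $x$ that equals $1$ on $M$, equals $f_g(1-b_g)$ on $g\in E$, and is $0$ elsewhere. For the empty history its value is $n+\frac12-O(N^{-2})$.

We cut each history off as soon as $\Theta=\sum_j\theta_j$ is at least $2C$. Then $\Theta\le4C$ and $b_g=O(1/N)$ throughout. Along any history, $\sum\Delta_j^2=O(N)$ and $\sum(\rho_j+D\iota)=O(1)$. Since $\ln(1+z)\ge z-z^2$ for $|z|\le\frac12$,
\[
\ln\theta_j\ge-4\ln N+\tau\sum_{\text{moves}}\sigma_j\Delta_j-O(1).
\]
If a score exceeds $N^{2/3}$ in absolute value, then one of the four accounts of that test has $\sum\sigma_j\Delta_j\ge N^{2/3}/(16L)$, which forces $\Theta\ge2C$. Hence every history that has not been cut off is typical, and by safety it ends in a regular state.

We prove by backward induction that the point of a history with $t$ queries lies in $\LS^{k-t}(K_N)$. For $t=k$ this is clear.

\medskip\noindent{\em Histories with $\Theta\ge2C$.}
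The previous state was regular, so $f_g\le2C/N$. Also $b_g\ge2C/N$. Let $T\subseteq V$ have odd size $s$. If $s\le N/(2C)$, then $x(E(T))\le\binom s2\cdot2C/N\le(s-1)/2$. Otherwise $x(E(T))\le(1-2C/N)s/2\le(s-1)/2$. By Edmonds' theorem, $x$ is a convex combination of matchings, and (F1) applies.

\medskip
For the other cases we need a bound on the new blame. Definition~\ref{def:test} and $f_e\ge1/(2N)$ give
\begin{equation}\label{eq:newblame}
b'_g\le\frac{\exp(-D\iota)}{N}\sum_j\theta_j(1+\tau\sigma_j\Delta_j)\,\beta_{j,g},
\end{equation}
except that $\beta_{j,g}$ is replaced by $\beta_{j,g}+f_e/4$ when $g$ meets an edge $e$ answered no. The implied constants below do not depend on $D$.

\medskip\noindent{\em The strategy discharges $v$.}
Let $x^{(e)}$ and $b^{(e)}$ be the point and the blame after outcome $e$. By (F1) it suffices to show $x\le\sum_{e\ni v}f_e\,x^{(e)}$. This is clear on $M$ and on the edges at $v$. On any other edge $g\in E$, the right-hand side equals $f_g-\sum_{e\ni v}F_{eg}b^{(e)}_g$, where only edges $e$ disjoint from $g$ contribute. We have $F_{eg}\le(1+O(1/N))f_ef_g$, and each $\Delta_j$ has mean zero. So \eqref{eq:newblame} yields, for large $D$,
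\[
\sum_{e\ni v}F_{eg}b^{(e)}_g\le(1+O(1/N))\exp(-D/N)f_gb_g\le f_gb_g .
\]

\medskip\noindent{\em The strategy accepts a query.}
Here one symmetric matrix must serve all the edges at once. Let $Y$ have $(1,x)$ as its $0$th row, $0$th column and diagonal. For distinct $e,g\in E$ put
\[
Y_{eg}=F_{eg}\big((1-b_e)(1-b_g)-q_{eg}\big),\qquad
q_{eg}=\frac{\tau}{N}\sum_j\sigma_j\theta_j\beta_{j,e}\beta_{j,g}.
\]
The term $q$ is the transfusion: it moves blame between the two answers. Rows and columns of edges in $M$ copy the $0$th ones, and all the others are zero.

Fix $e\in E$. We show that $Y_e/x_e$ and $(Y_0-Y_e)/(1-x_e)$, apart from their leading $1$, are dominated by the points of the answers yes and no. Only the surviving edges $g$ need to be checked. The formulas below also show that all entries are nonnegative.

For the answer yes, $\Delta_j=(1-f_e)\beta_{j,e}$, and
\[
\frac{Y_{eg}}{x_ef'_g}=1-b_g-\frac{q_{eg}}{1-b_e}
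=1-\frac1N\sum_j\theta_j\beta_{j,g}\big(1+\tau\sigma_j\Delta_j+O(1/N)\big).
\]
By \eqref{eq:newblame}, this is at most $1-b'_g$ for large $D$.

For the answer no, $\Delta_j=-f_e\beta_{j,e}$. Put $\lambda=f_e/(1-f_e)$ and $\lambda_g=F_{eg}/(f_g-F_{eg})$. Direct substitution gives
\begin{equation}\label{eq:no}
\frac{x_g-Y_{eg}}{(1-x_e)f'_g}=\frac{(1-b_g)(1+\lambda_gb_e)+\lambda_gq_{eg}}{1+\lambda b_e}.
\end{equation}
Suppose that $g$ is disjoint from $e$. Then both $\lambda$ and $\lambda_g$ are $f_e+O(N^{-2})$. Also $b_e\le3b_g$ and $|q_{eg}|\le3\tau b_g$. Hence \eqref{eq:no} equals
\[
1-b_g+f_eq_{eg}+O(b_gN^{-2})
=1-\frac1N\sum_j\theta_j\beta_{j,g}\big(1+\tau\sigma_j\Delta_j+O(N^{-2})\big),
\]
which is at most $1-b'_g$ for large $D$. Suppose instead that $g$ meets $e$. Then $\lambda_g=0$, and \eqref{eq:no} is at most
\[
1-b_g-\frac{f_eb_e}{2}\le1-\frac1N\sum_j\theta_j\Big(\beta_{j,g}+\frac{f_e}2\Big).
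\]
This is again at most $1-b'_g$, because $(1+3\tau f_e)(\beta_{j,g}+f_e/4)\le\beta_{j,g}+f_e/2$.

By induction and (F1), both normalized vectors lie in $\LS^{k-t-1}(K_N)$. So does their convex combination $x$, which takes care of the columns of edges outside $E$. Thus $Y$ certifies that $x\in\LS^{k-t}(K_N)$.
\end{proof}

\section{Lov\'asz-Schrijver gap for odd cliques}\label{sec:lower}

We now construct a safe strategy. The \emph{weight} of a vertex $u\in V$ is
\[
a_u=\exp\Big(\sum_{\text{moves so far}}p_u\Big)\ge1 .
\]
Along typical histories, $f$ stays close to a product of weights. The proofs of the next two propositions are in the Appendix.

\begin{proposition}\label{prop:product}
For each vertex $w$, the numbers $\xi_u=NH_{uw}$ define a test, which is switched on while $w\in V$ and is frozen and switched off afterwards. If the family contains these tests, then at the end of every typical history
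\begin{equation}\label{eq:product}
f_{uv}=(1+o(1))\,\frac{a_ua_v}{N}\qquad\text{for all }uv\in E .
\end{equation}
\end{proposition}

Given \eqref{eq:product}, regularity follows from a combinatorial condition.

\begin{definition}
Consider a linear order on $V$ with a nonempty initial segment $U$, called the \emph{core}. The \emph{witness set} of two vertices $u,u'\in U$, possibly equal, is $\Gamma(u)\cap\Gamma(u')\cap U$. The witness set of a vertex outside $U$ is the set of its earlier neighbors. The order is a \emph{$c$-ordering} if every witness set has weight at least $cN$.
\end{definition}

\begin{proposition}\label{prop:mix}
For each $c\in(0,1)$ there are constants $C(c)$ and $c'(c)>0$ with the following property. If a state satisfies \eqref{eq:product} and has a $c$-ordering, then
\begin{itemize}
\item[1.] all weights are at most $2/c$, and the state is regular with constant $C(c)$;
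\item[2.] for every $T\subsetneq V$ with $|T|\ge cN$, some vertex outside $T$ has at least $c'(c)N$ neighbors in $T$.
\end{itemize}
\end{proposition}

We choose the constants in the order
\[
\eta=\frac{\epsilon}{20},\quad c_1=\frac{\eta^2}2,\quad\gamma=\frac{c_1^2}8,\quad\gamma'=c'(\gamma),\quad c_0=\min\Big\{\gamma,\frac{\gamma'}2\Big\},\quad C=C(c_0),
\]
and then take $\delta>0$ with $6\sqrt\delta+3C\delta\le\gamma/2$. Progress is measured by the potential
\[
\varphi(T)=|E(T)|-|T|^2/4,\qquad T\subseteq V .
\]
Initially $\varphi(V)$ is about $n^2$. We will see that a query decreases it by at most $2+o(1)$ on average, which explains the threshold $n^2/2$.

\medskip\noindent{\bf The strategy.}
There are at most $\lceil1/\delta\rceil$ phases. Each consists of a query stage followed by a cleanup.

The \emph{query stage} accepts $\lceil\delta N^2\rceil$ queries. Before each query, as long as some vertex has degree below $2\gamma N$, the strategy discharges such a vertex.

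The \emph{cleanup} first builds a new order. Its core is a set $U\subseteq V$ that maximizes $\varphi(U)-\eta N|U|$. As long as possible, we append a vertex whose neighbors among the ordered vertices have weight at least $\eta^2N$. Let $R$ be the set ordered so far, including $U$, and let $S=V\setminus R$. We complete the order by repeatedly appending a vertex of $S$ with the most neighbors among the ordered vertices. The strategy then discharges the last surviving vertex of $S$, until none is left. Using the weights at the start of the cleanup, we write $S_1=\{s\in S\mid a_s\le1/\eta\}$ and $S_2=S\setminus S_1$.

\medskip\noindent{\bf The tests.}
We use the tests of Proposition~\ref{prop:product} together with the following ones.
\begin{itemize}
\item[(T1)] The two tests $\xi_u=1$ and $\xi_u=(d(u)-|V|/2)/N$, switched on for queries only.
\item[(T2)] For each cleanup, the tests $\xi_u=a_u\mathbf 1[u\in T]$, switched on during that cleanup. Here $T$ ranges over $U$, $S_1$, all witness sets of the new order, and the sets $\Gamma(s)\cap R$ for $s\in S$.
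\item[(T3)] For each cleanup, the test $\xi_u=\mathbf 1[u\in R]$, switched on for the discharges of vertices of $S_1$.
\end{itemize}
The tests in (T2) and (T3) are reserved in advance, $O(N^2)$ for each phase. They have $\xi_u=4/c_0$ before their cleanup starts, and they are frozen after it ends.

\begin{proposition}\label{prop:safe}
The strategy is safe, and (T1)--(T3) satisfy Definition~\ref{def:test}.
\end{proposition}

\begin{proof}
We prove four assertions together, by induction on the length of a typical history.
\begin{itemize}
\item[(a)] Each phase starts with a $c_1$-ordering.
\item[(b)] Throughout a query stage, including its end, there is a $\gamma$-ordering.
\item[(c)] Each cleanup starts with $\varphi(V)>\eta N^2$.
\item[(d)] Throughout a cleanup there is a $c_0$-ordering.
\end{itemize}
By Propositions~\ref{prop:product} and~\ref{prop:mix}, these imply safety. For the first phase, (a) holds with $U=V$.

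\medskip\noindent{\em The query stage.}
At its start all weights are at most $2/c_1$, so each witness set has at least $c_1^2N/2=4\gamma N$ vertices. Call a vertex \emph{busy} once more than $\sqrt\delta N$ of its edges have been queried in this stage. There are at most $3\sqrt\delta N$ busy vertices. Let $J$ be the set of vertices that are busy or have left during the stage. We claim that $|J|\le\gamma N/2$.

While this bound holds, consider a witness set that belongs to one or two vertices outside $J$. It loses at most $\gamma N/2+2\sqrt\delta N\le\gamma N$ elements to $J$ or to edge deletions. So every vertex outside $J$ has degree at least $3\gamma N$, and only busy vertices are discharged. By (T1), the number of positive answers in the stage is at most $C\delta N+o(N)$. Hence, after the next move,
\[
|J|\le6\sqrt\delta N+2C\delta N+o(N)\le\gamma N/2,
\]
which proves the claim.

Just before the latest query all degrees were at least $2\gamma N$. So every surviving busy vertex has at least $2\gamma N-1-|J|\ge\gamma N$ neighbors outside $J$. Move the busy vertices to the end of the order, removing them from the core. The core had at least $4\gamma N$ vertices and remains nonempty. Since weights are at least $1$, the result is a $\gamma$-ordering. This proves (b).

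\medskip\noindent{\em The cleanup.}
By (c), the maximizer $U$ is nonempty. Comparing $U$ with $U\setminus\{u\}$ shows that each $u\in U$ has at least $|U|/2+\eta N-\frac14$ neighbors in $U$. Thus the witness sets in the core have at least $\eta N$ vertices, and in particular $|U|\ge\gamma N$. By (b) and Proposition~\ref{prop:mix}, every vertex of $S$ has at least $\gamma'N$ earlier neighbors.

Regard the weight of a departed vertex as $0$. In a discharge of $v$, the weight of $u\ne v$ changes by
\[
a_u\big((1-\chi_u)\exp(p_u)-1\big)=-a_u(\chi_u-p_u)+O(\chi_u/N+N^{-2}).
\]
The error terms sum to $O(1)$ over all vertices and discharges. Therefore every set $T$ in (T2) satisfies, at all times during the cleanup,
\begin{equation}\label{eq:conserve}
a^{\rm now}(T)+\sum_{v\in T\text{ discharged}}a_v^{\text{at discharge}}=a^{\rm start}(T)+o(N).
\end{equation}
We discharge from the end of the order. Hence neither $U$ nor a witness set of surviving vertices contains a discharged vertex, and these sets keep their weight up to $o(N)$. This proves (d). When the cleanup ends, only vertices of $R$ survive, and their witness sets have weight at least $\eta^2N-o(N)$. This proves (a) for the next phase.

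\medskip\noindent{\em The cost of a cleanup.}
Let $B\subseteq R$ be the set of vertices that leave as partners of discharged vertices. When $s\in S_1$ is discharged, its partner lies in $R$ with probability
\[
(1+o(1))\,\frac{a_s\,a(\Gamma(s)\cap R)}{N}\le(\eta^2+o(1))\,a_s,
\]
by \eqref{eq:product}, \eqref{eq:conserve} and the definition of $R$. By \eqref{eq:conserve} for $T=S_1$, these probabilities sum to at most $\eta|S_1|+o(N)$. Test (T3) now gives
\begin{equation}\label{eq:B}
|B|\le|S_2|+\eta|S_1|+o(N).
\end{equation}

Consider the graph at the start of the cleanup. By \eqref{eq:product}, the vertices of $S_2$ have degree at most $2\eta N$. Each vertex of $S_1$ has fewer than $\eta^2N$ neighbors in $R$. Comparing the maximizer $U$ with $U\cup S_1$ gives $\varphi(S_1)\le|U||S_1|/2+\eta N|S_1|$. These facts yield the first two inequalities below. The third holds in every graph.
\begin{align*}
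\varphi(V)&\le\varphi(R\cup S_1)+2\eta N|S_2|-|R||S_2|/2,\\
\varphi(R\cup S_1)&\le\varphi(R)+(\eta+\eta^2)N|S_1|,\\
\varphi(R)&\le\varphi(R\setminus B)+|R||B|/2 .
\end{align*}
The graph after the cleanup is the one induced on $R\setminus B$. Adding the three inequalities and using \eqref{eq:B}, we see that the cleanup lowers the potential by at most $3\eta N|S|+o(N^2)$.

\medskip\noindent{\em The cost of the query stages.}
A negative answer lowers $\varphi(V)$ by $1$. Adding $uv$ to $M$ lowers it by exactly $d(u)+d(v)-|V|$. In particular, discharging a vertex of degree below $2\gamma N$ costs at most $2\gamma N\le3\eta N$.

Next we show that every edge $uv$ satisfies
\begin{equation}\label{eq:ore}
f_{uv}\,\big(d(u)+d(v)-|V|\big)\le1+o(1).
\end{equation}
The entries of $X$ sum to $|V|$. The rows outside $\Gamma(u)$ contribute $|V|-d(u)$, and the columns outside $\Gamma(v)$ contribute $|V|-d(v)$. Hence
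\[
\sum_{w\in\Gamma(u),\,z\in\Gamma(v)}X_{wz}\ge d(u)+d(v)-|V|.
\]
By \eqref{eq:product}, each term of this sum satisfies $f_{uv}X_{wz}\le(1+o(1))f_{uw}f_{vz}$. The products $f_{uw}f_{vz}$ sum to $1$, and \eqref{eq:ore} follows.

By the second test in (T1), the total cost of the positive answers is within $o(N^2)$ of the sum of the left-hand sides of \eqref{eq:ore} over all queries. So all the queries together cost at most $2k+o(N^2)\le(1-\epsilon)N^2/4+o(N^2)$.

Each vertex is charged $3\eta N$ at most once, either as a member of some $S$ or as a vertex of low degree. The initial potential is $N^2/4-N/2$ and the number of phases is constant. Therefore every cleanup starts with
\[
\varphi(V)\ge\epsilon N^2/4-3\eta N^2-o(N^2)=2\eta N^2-o(N^2).
\]
This proves (c) and completes the induction.

\medskip
Finally, we check Definition~\ref{def:test}. Weights are at most $2/c_0$ along typical histories, and at most $4/c_0$ one move later. So the numbers $\xi_u$ in (T1)--(T3) are bounded. They never increase on a negative answer, and they increase by $O(1/N)$ on each of the fewer than $N$ other moves.
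\end{proof}

\begin{theorem}\label{thm:lower}
Fix $\epsilon\in(0,1)$. If $k\le(1-\epsilon)n^2/2$, then $\LS^k(K_{2n+1})$ contains a point of value $n+\frac12-O(n^{-2})$.
\end{theorem}

\begin{proof}
Propositions~\ref{prop:product} and~\ref{prop:safe} provide a safe strategy with $O(N^2)$ tests. Apply Lemma~\ref{lem:blame}.
\end{proof}

\section{Tightness and the gap on general graphs}

For the upper bound we query the edges at one vertex, always taking the one of largest value, until that vertex is matched. Let $W_m$ be uniform on $\{1,\dots,m\}$, and let $Q_n=W_2+W_4+\dots+W_{2n}$, with $Q_0=0$. All summands below are independent.

\begin{lemma}\label{lem:upper}
Let $n,m\ge1$, let $E$ be the edge set of $K_{2n+1}$, and let $x\in\LS^k(K_{2n+1})$. Suppose that $x$ is positive on at most $m$ edges at a vertex $v$, and let $\mu=\sum_{e\ni v}x_e$. Then
\[
x(E)-n\le\frac\mu2\Pr[W_m+Q_{n-1}>k].
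\]
In particular, $x(E)-n\le\frac12\Pr[Q_n>k]$.
\end{lemma}

\begin{proof}
The second statement is the case $m=2n$ of the first, and it is also trivially true for $n=0$. We use induction on $k$. The degree constraints give $x(E)-n\le\mu/2$, which settles the cases $k=0$ and $\mu=0$.

Otherwise choose $e\ni v$ with $x_e\ge\mu/m$, and split $x$ as in \eqref{eq:split}. The point $x^1$ vanishes on the other edges that meet $e$. By (F1) and (F2), its restriction to the remaining vertices lies in $\LS^{k-1}(K_{2n-1})$. Hence
\[
x^1(E)-n\le\alpha/2,\qquad\text{where }\alpha=\Pr[1+Q_{n-1}>k].
\]
If $x_e=\mu$, then $x^0$ is absent or has value at most $n$, and the claim follows. Otherwise $m\ge2$. The point $x^0$ has mass $(\mu-x_e)/(1-x_e)$ at $v$, on at most $m-1$ edges. Put $\alpha'=\Pr[1+W_{m-1}+Q_{n-1}>k]$, and note that $\alpha'\ge\alpha$. By induction,
\[
x(E)-n\le\frac{x_e\alpha+(\mu-x_e)\alpha'}2
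\le\frac\mu2\Big(\frac{\alpha}m+\frac{(m-1)\alpha'}m\Big)
=\frac\mu2\Pr[W_m+Q_{n-1}>k].
\]
\end{proof}

\begin{theorem}\label{thm:upper}
If $t\ge0$ and $k\ge n^2/2+n+t$, then every point of $\LS^k(K_{2n+1})$ has value at most $n+\frac12\exp(-t^2/n^3)$.
\end{theorem}

\begin{proof}
The mean of $Q_n$ is $n^2/2+n$. By Hoeffding's inequality \cite{H}, $Q_n$ exceeds its mean by $t$ with probability at most $\exp\big(-2t^2/\sum_{i\le n}(2i-1)^2\big)\le\exp(-t^2/n^3)$. Apply Lemma~\ref{lem:upper}.
\end{proof}

\begin{theorem}\label{thm:gap}
As $k\to\infty$, the integrality gap of $k$ rounds of the Lov\'asz-Schrijver hierarchy for maximum matching is
\[
\gap(k)=1+\frac{1+o(1)}{\sqrt{8k}} .
\]
The lower bound holds already for complete graphs with unit weights.
\end{theorem}

\begin{proof}
Fix $\epsilon\in(0,1)$. Theorem~\ref{thm:lower} with $n=\lceil\sqrt{2k/(1-\epsilon)}\,\rceil$ gives $\gap(k)\ge1+(1-o(1))/(2n)$.

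For the upper bound let $s_0=\lfloor(1-\epsilon)\sqrt{2k}\rfloor$. Let $x\in\LS^k(G)$, and let $T$ be a set of $2s+1\ge3$ vertices. If $s>s_0$, the degree constraints give $x(E(T))\le s+\frac12$. If $s\le s_0$, then by (F1) and (F2) the restriction of $x$ to $E(T)$ lies in $\LS^k(K_{2s+1})$, and Theorem~\ref{thm:upper} gives $x(E(T))\le s+\exp(-\Omega(\sqrt k))$. For large $k$ we have $x(E(T))\le s\,(1+1/(2s_0))$ in both cases. By Edmonds' theorem, $x/(1+1/(2s_0))$ is a convex combination of matchings, so $\gap(k)\le1+1/(2s_0)$. Letting $\epsilon$ tend to $0$ completes the proof.
\end{proof}

\appendix

\section{Appendix to Section~\ref{sec:blame}}

Proof of Lemma~\ref{lem:matrix}.

\medskip
\begin{proof}
We start from the second moments of a Gaussian vector conditioned on the degree equations, and then correct the entries of intersecting edges. Let $A$ be the vertex-edge incidence matrix of $G$, and let $\Lambda=\operatorname{diag}(f)$. Then $A\Lambda A^{\top}=I+X$. The matrix $P=\Lambda A^{\top}(I+X)^{-1}$ satisfies $AP=I$ and $\|P\|=O(1/N)$. Put
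\[
F^0=ff^{\top}+\Lambda-PA\Lambda .
\]
This matrix is symmetric, $AF^0=\mathbf 1f^{\top}$, and
\[
F^0_{eg}=f_ef_g\,(1-|e\cap g|+H_{eg})\qquad\text{for }e\ne g .
\]

Let $\pi$ be the linear map that sets to zero all entries indexed by two disjoint edges. Let $\mathcal E$ be the space of symmetric matrices $Z$ such that $\pi(Z)=Z$ and $(AZ)_{we}=0$ whenever $w\in e$. Let $|Z|$ be the largest absolute value of an off-diagonal entry. This is a norm on $\mathcal E$, because the off-diagonal entries determine the diagonal. The matrix $Z^0=\pi(F^0)-\Lambda$ lies in $\mathcal E$, and $|Z^0|=O(N^{-3})$.

For $Z\in\mathcal E$ define
\[
\Phi(Z)=(I-PA)\,Z\,(I-PA)^{\top}.
\]
Since $A\Phi(Z)=0$, we have $\pi\Phi(Z)\in\mathcal E$. If $w\notin e$, at most two edges at $w$ meet $e$. So all entries of $AZ$ are at most $2|Z|$ in absolute value, and those of $AZA^{\top}$ are at most $2N|Z|$. Together with $\|P\|=O(1/N)$, this shows that every entry of $\Phi(Z)-Z$ is $O(|Z|/N)$.

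Thus, for large $N$, the map $\pi\Phi$ is invertible on $\mathcal E$ and its inverse has norm at most $2$. Choose $Z\in\mathcal E$ with $\pi\Phi(Z)=Z^0$, and set $F=F^0-\Phi(Z)$. Then $\pi(F)=\Lambda$ and $AF=\mathbf 1f^{\top}$, which are properties 1 and 2. For disjoint $e,g$ we have $Z_{eg}=0$, so $F_{eg}-F^0_{eg}=O(N^{-4})$. Property 3 follows, since $f_ef_g\ge1/(4N^2)$.
\end{proof}

\section{Appendix to Section~\ref{sec:lower}}

Proof of Proposition~\ref{prop:product}.

\medskip
\begin{proof}
We first bound the change of $H$ in a move from a regular state. Let $\widetilde X$ be a matrix of the same size as $X$ with $\|\widetilde X-X\|=O(1/N)$. Then $I+\widetilde X$ has an inverse of norm $O(1)$, and $\widetilde H=I-(I+\widetilde X)^{-1}$ satisfies
\begin{equation}\label{eq:resolvent}
\widetilde H-H=(I+\widetilde X)^{-1}\Psi=\Psi-\widetilde H\Psi,\qquad\text{where }\Psi=(\widetilde X-X)(I-H).
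\end{equation}

Suppose that the move adds $e$ to $M$. Let $\widetilde X$ keep the rows of $X$ for the two ends of $e$, and use the rows of $X'$, padded with zeros, for the survivors. Then $\|\widetilde X-X\|=O(1/N)$. The matrix $\widetilde X$ is block triangular, so $I+X'$ is invertible and $H'$ is the block of $\widetilde H$ indexed by the survivors. For a survivor $w$, column $w$ of $\widetilde X-X$ has entries $O(N^{-2})$, and so does column $w$ of $\Psi$. By \eqref{eq:resolvent}, $NH_{uw}$ changes by $O(1/N)$ for every survivor $u$.

Suppose that $e$ is answered no, and take $\widetilde X=X'$. By Lemma~\ref{lem:matrix}, the $(u,w)$ entry of $X'-X$ is
\[
\begin{cases}
O(N^{-3})&\text{if }u,w\notin e,\\
-f_e+O(N^{-2})&\text{if }\{u,w\}=e,\\
O(N^{-2})&\text{otherwise.}
\end{cases}
\]
In a matrix with these bounds, the absolute row and column sums are $O(1/N)$ at the ends of $e$ and $O(N^{-2})$ elsewhere. The entries of $H$ and $H'$ are $O(1/N)$. So the same three bounds hold for $\Psi$, and then, by \eqref{eq:resolvent}, for $H'-H$. The term $-f_e$ is a decrease and is harmless.

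The test of $w$ therefore needs drift $O(N^{-2})$ for a negative answer on an edge not at $w$. It needs drift $O(1/N)$ for each of the other moves, of which there are at most $2N$. This verifies Definition~\ref{def:test}.

We turn to \eqref{eq:product}. For an edge $g$ that survives a move, we claim that
\begin{equation}\label{eq:log}
\ln\frac{f'_g}{f_g}=\sum_{w\in g}\Big(p_w+\sum_u(\chi_u-p_u)H_{uw}\Big)+\text{error},
\end{equation}
where the error is $O(N^{-3})$ for a negative answer on an edge disjoint from $g$, and $O(N^{-2})$ otherwise. There are four cases.
\begin{itemize}
\item If $e$ is answered yes, the left side is $H_{eg}+O(N^{-2})$ and the sum is $(1-f_e)H_{eg}$.
\item If $e$ is answered no and is disjoint from $g$, the left side is $-f_eH_{eg}+O(N^{-3})$ and the sum is $-f_eH_{eg}$.
\item If $e$ is answered no and meets $g$, both are $f_e+O(N^{-2})$.
\item If $v$ is discharged and $e$ is selected, the left side is $H_{eg}+O(N^{-2})$. For $w\in g$ we have $\sum_up_uH_{uw}=((I+X)H)_{vw}=X_{vw}=p_w$, so the sum is $H_{eg}$.
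\end{itemize}
For a fixed $g$, the errors add up to $O(1/N)$ along a history. Sum \eqref{eq:log} over a typical history. The terms $p_w$ add up to $\ln a_w$. The inner sums add up to the score of the test of $w$ divided by $N$, which is $O(N^{-1/3})$. Since $f_g$ starts at $1/(N-1)$, we obtain \eqref{eq:product}.
\end{proof}

Proof of Proposition~\ref{prop:mix}.

\medskip
\begin{proof}
For large $N$, \eqref{eq:product} gives $a_ua_v/(2N)\le f_{uv}\le2a_ua_v/N$. Every neighborhood has weight at least $cN$, and $f$ sums to $1$ at each vertex. Hence $a_u\le2/c$, so $a(V)\le2N/c$ and $1/(2N)\le f_e\le8/(c^2N)$.

Consider the random walk with transition matrix $X$. It moves to a neighbor $w$ with probability at least $a_w/(2N)$. Define the position of a vertex as the total weight of the vertices before it in the order. The predecessors of $u$ whose position differs from that of $u$ by less than $cN/2$ have total weight below $cN/2$. So, from a vertex outside $U$, the position drops by at least $cN/2$ with probability at least $c/4$. From a vertex of $U$, the walk stays in $U$ with probability at least $c/2$. Thus, after $r=\lceil4/c^2\rceil$ steps from any start, the walk is in $U$ with probability at least $(c/4)^r$.

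The rows of $X$ at any two vertices of $U$ overlap in mass at least $c/2$. Therefore any two walks can be coupled to meet at time $\ell=r+1$ with probability at least $\kappa=(c/4)^{2r+1}$. Writing $\osc(y)=\max_uy_u-\min_uy_u$, we obtain
\begin{equation}\label{eq:osc}
\osc(X^{\ell}y)\le(1-\kappa)\osc(y)\qquad\text{for all }y\in\mathbb{R}^V .
\end{equation}

Let $z=(I+X)y$. Then $y=\sum_{i=0}^{\ell-1}(-X)^iz+(-X)^{\ell}y$, so \eqref{eq:osc} gives $\osc(y)\le2\ell\|z\|/\kappa$. Also $2y=z+(y-Xy)$ and $\|y-Xy\|\le\osc(y)$. Hence $\|y\|\le(1+\ell/\kappa)\|z\|$. This proves part 1 with $C(c)=\max\{8/c^2,\,1+\ell/\kappa\}$.

For part 2, let $\omega=\max_{u\notin T}\sum_{w\in T}X_{uw}$. A walk that starts outside $T$ is in $T$ at time $\ell$ with probability at most $\ell\omega$. Since $X^{\ell}$ is symmetric, there is a vertex of $T$ from which the walk is outside $T$ at time $\ell$ with probability at most $\ell\omega N/|T|\le\ell\omega/c$. Applying \eqref{eq:osc} to the indicator vector of $T$ gives $\kappa\le2\ell\omega/c$. Each edge has value at most $8/(c^2N)$, so a vertex attaining $\omega$ has at least $\kappa c^3N/(16\ell)$ neighbors in $T$.
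\end{proof}

\end{document}
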